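# A Pythagorean proof of Ginoux's eigenvalue bound for Lagrangian submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginoux bounded the small eigenvalues of the twisted Dirac operator $D$ of a Lagrangian submanifold in a Kähler manifold carrying Kählerian Killing spinors. We give a short proof that never computes $D^2$ and never differentiates the mean curvature. The test spinors satisfy a first-order equation whose three terms form a right triangle in $L^2$. Real and imaginary Killing constants differ only in which side is the hypotenuse.

## 1. The theorem

Let $(\widetilde M^{2n},g,J)$ be a connected Kähler spin manifold, with spinor bundle $\Sigma$ and spinor connection $\widetilde\nabla$. Clifford multiplication by a real vector $X$ is skew-Hermitian, and $X\cdot X=-|X|^2$. Put
$$X^\pm=\tfrac12(X\mp iJX),\qquad K=-i\sum_{j=1}^n e_j\cdot Je_j ,$$
where $e_1,\dots,e_n$ is any orthonormal basis of a Lagrangian subspace. Thus $iK$ is Clifford multiplication by the Kähler form, and $K$ is a parallel Hermitian endomorphism of $\Sigma$.

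For $\alpha\in\mathbb C\setminus\{0\}$, an *$\alpha$-Kählerian Killing spinor* is a pair $(\psi,\phi)$ of sections of $\Sigma$ such that
$$\widetilde\nabla_X\psi=-\alpha X^-\cdot\phi,\qquad \widetilde\nabla_X\phi=-\alpha X^+\cdot\psi\qquad\text{for all }X. \tag{1}$$
Let $N$ be the dimension of the solution space. We exclude the degenerate situation in which every solution is a pair of parallel spinors. For $\alpha=0$, let $N$ be the dimension of the space of parallel spinors. Both conventions are implicit in Ginoux's proof, and the remark in Section 3 shows that the statement is false without them.

Let $M^n$ be a closed spin manifold immersed in $\widetilde M$ as a Lagrangian submanifold, with mean curvature vector $H=\frac1n\operatorname{tr}II$. Give the normal bundle the induced spin structure. Let $D$ be the Dirac operator of $M$ twisted by the normal spinor bundle, acting on $\Sigma|_M$ as in [G3] (see Section 3). It is elliptic and formally self-adjoint. List its eigenvalues with multiplicity so that $|\lambda_1|\le|\lambda_2|\le\cdots$.

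**Theorem** (Ginoux [G3, Theorem 1]). *If $N\ge1$, then*
$$\lambda_N^2\le\frac{(n+1)^2\alpha^2}{4}+
\begin{cases}\dfrac{n^2}{4\operatorname{Vol}(M)}\displaystyle\int_M|H|^2 & \text{if }\alpha\in\mathbb R,\\[3mm]
\dfrac{n^2}{4}\,\|H\|_\infty^2 & \text{if }\alpha\in i\mathbb R.\end{cases}$$

### Previous work

Bär [B, §3] introduced restricted Killing spinors as test sections for the min–max principle. He expands $\|Du\|^2$. For a real Killing constant the cross term cancels. For an imaginary constant it does not, and he estimates it by Cauchy–Schwarz, which gives a bound that is not sharp. Ginoux obtained the sharp bound for hypersurfaces of hyperbolic space, first by conformal methods [G1] and then by an identity for $D^2$ [G2].

The proof in [G3], which is the only proof of the theorem that I know, follows the latter route. It imports from Ginoux's thesis the identity
$$D^2=\widehat D^{\,2}+\frac{n^2}{4}|H|^2+\frac n2\sum_j e_j\cdot\nabla^\perp_{e_j}H\,\cdot\ ,\qquad \widehat D=\sum_j e_j\cdot\widetilde\nabla_{e_j}.$$
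It then evaluates $\widehat D^{\,2}$ on Kählerian Killing spinors in a Witt basis, and removes the $\nabla^\perp H$ term by taking real parts. The same identity is used in later work on Kähler submanifolds [GH, §2].

### What is new

The theorem and the test spinors are Ginoux's, and the cancellation for real constants is Bär's. The new step is that in the imaginary case one should expand the norm of the *mean curvature term* instead of $\|Du\|^2$. The cross term then vanishes because $D$ is symmetric. This removes the second-order identity altogether, and both cases become Pythagoras' theorem. In addition, the Witt basis computation is replaced by the one-line identity (4).

Like the original proof, ours uses two classical facts. The first is the trace of the spinorial Gauss formula [B, Lemma 2.1]: for a local orthonormal frame $(e_j)$ of $TM$,
$$D=\sum_{j=1}^n e_j\cdot\widetilde\nabla_{e_j}+A,\qquad\text{where } A=\frac n2\,H\cdot\ . \tag{2}$$
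The second is due to Kirchberg [K] and Hijazi [H]: for $\alpha\neq0$, the solutions of (1) satisfy
$$K\psi=-\psi,\qquad K\phi=\phi. \tag{3}$$
Section 3 proves both, so that nothing beyond textbook spin geometry is assumed.

## 2. Proof of the theorem

Put $\mu=(n+1)\alpha/2$. For $\alpha\ne0$, let $V$ be the space of sections $u=(\psi+\phi)|_M$, where $(\psi,\phi)$ solves (1). For $\alpha=0$, let $V$ consist of the restrictions of parallel spinors; Steps 1 and 2 are then immediate.

**Step 1. We have $\dim V=N$, and for real $\alpha$ each $u\in V$ has constant length.**

By (3), $\psi$ and $\phi$ are pointwise orthogonal, so $|u|^2=|\psi|^2+|\phi|^2$. Equation (1) says that $(\psi,\phi)$ is parallel for the connection
$$\widetilde\nabla_X+\alpha\begin{pmatrix}0&X^-\\X^+&0\end{pmatrix}$$
on $\Sigma\oplus\Sigma$. A nonzero solution therefore vanishes nowhere, and $\dim V=N$. For real $\alpha$ this connection is metric, because $(X^+)^*=-X^-$. Hence $|u|$ is constant.

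**Step 2. Every $u\in V$ satisfies $Du=\mu u+Au$.**

An orthonormal basis $(e_j)$ of $T_xM$ spans a Lagrangian subspace, so
$$\sum_j e_j\cdot e_j^\pm=\tfrac12\sum_j(-1\mp i\,e_j\cdot Je_j)=-\tfrac12(n\mp K). \tag{4}$$
By (2), (1), (4) and (3),
$$Du-Au=\tfrac\alpha2(n+K)\phi+\tfrac\alpha2(n-K)\psi=\mu u .$$

**Step 3. Pythagoras.**

Use the real inner product $\operatorname{Re}(\cdot,\cdot)_{L^2(M)}$. Since $A$ is skew-Hermitian, $(Au,u)$ is imaginary, so $Au\perp u$. Since $D$ is symmetric, $(Du,u)$ is real, so $Du\perp iu$. Step 2 now gives the following.

- If $\mu$ is real, then $Au\perp\mu u$, so $\|Du\|^2=\|Au\|^2+|\mu|^2\|u\|^2$.
- If $\mu$ is imaginary, then $Du\perp\mu u$, so $\|Au\|^2=\|Du\|^2+|\mu|^2\|u\|^2$.

In both cases,
$$\|Du\|^2=\mu^2\|u\|^2+\frac{n^2}{4}\int_M|H|^2|u|^2 .$$
The integral is at most $\|H\|_\infty^2\|u\|^2$. For real $\alpha$ it equals $\|u\|^2\operatorname{Vol}(M)^{-1}\int_M|H|^2$, by Step 1. Since $\dim V=N$, the min–max principle gives
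$$\lambda_N^2\le\max_{0\ne u\in V}\frac{\|Du\|^2}{\|u\|^2},$$
and the theorem follows. ∎

## 3. The two classical facts

No novelty is claimed in this section.

### The operator $D$ and formula (2)

Let $\Sigma M$ and $\Sigma^\perp$ be the spinor bundles of the tangent and normal bundles of $M$. For even $n$, put $E=\Sigma M$. For odd $n$, put $E=\Sigma M\oplus\Sigma M$, with opposite Clifford multiplications on the two summands. By definition, $D$ is the Dirac operator of $E\otimes\Sigma^\perp$ with its product connection $\nabla$.

Let $\varepsilon$ be the chirality operator of $E$ for even $n$, and the exchange of the summands for odd $n$. It is a unitary involution that anticommutes with tangent vectors. Let a tangent vector $X$ act on $E\otimes\Sigma^\perp$ by $X\otimes1$, and a normal vector $\nu$ by $\varepsilon\otimes\nu$. On the model fibre this defines a Clifford module of $\mathbb R^{2n}$ of dimension $2^n$, which must be the spinor module. Since $\varepsilon^2=1$, the group $\mathrm{Spin}_n\times\mathrm{Spin}_n$ acts on it by the tensor product representation. By the definition of the induced spin structure, we obtain $E\otimes\Sigma^\perp=\Sigma|_M$.

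The Gauss formula, lifted to spinors, reads
$$\widetilde\nabla_X=\nabla_X+\tfrac12\sum_k e_k\cdot II(X,e_k)\cdot\ .$$
Since $II$ is symmetric, the terms with $j\neq k$ cancel in
$$\sum_j e_j\cdot\widetilde\nabla_{e_j}-D=\tfrac12\sum_{j,k}e_j\cdot e_k\cdot II(e_j,e_k)\cdot\ ,$$
leaving $-\frac n2H\cdot$. This is (2). ∎

### Formula (3)

We use the Schrödinger–Lichnerowicz formula $\widetilde D^2=\widetilde\nabla^*\widetilde\nabla+s/4$ [LM, Chapter II, §8]. Here $\widetilde D$ and $s$ are the Dirac operator and the scalar curvature of $\widetilde M$.

The eigenbundles of $K$ are parallel, and the Clifford relations give $[K,X^\pm]=\pm2X^\pm$. So every solution of (1) is a sum of solutions *of level $k$*, meaning that
$$K\psi=(k-1)\psi,\qquad K\phi=(k+1)\phi .$$
We must show that only level $0$ occurs.

Take a solution of level $k$, and put $a=n+1+k$ and $b=n+1-k$. Apply (4) to both $(e_j)$ and $(Je_j)$, and use $X^\pm\cdot X^\pm=0$. For an orthonormal basis $(f_l)$ of $T_x\widetilde M$, this gives
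$$\sum_l f_l^\mp\cdot f_l^\pm=\sum_l f_l\cdot f_l^\pm=-(n\mp K).$$
Hence (1) implies
$$\widetilde D\psi=\alpha a\phi,\qquad \widetilde D\phi=\alpha b\psi,\qquad
\widetilde\nabla^*\widetilde\nabla\psi=\alpha^2b\psi,\qquad \widetilde\nabla^*\widetilde\nabla\phi=\alpha^2a\phi,$$
and therefore
$$\tfrac s4\,\psi=\alpha^2(ab-b)\,\psi,\qquad \tfrac s4\,\phi=\alpha^2(ab-a)\,\phi. \tag{5}$$

Suppose that $\psi$ and $\phi$ are not both parallel. If $\widetilde\nabla\psi\ne0$ at $x$, then $\phi\neq0$ near $x$ by (1), while $\psi$ is not identically zero near $x$. The case $\widetilde\nabla\phi\ne0$ is symmetric. So both spinors are nonzero at some point. There (5) forces $a=b$, so $k=0$ and $s=4n(n+1)\alpha^2\neq0$.

Thus solutions of nonzero level are pairs of parallel spinors. By assumption some solution is not such a pair, so $s\not\equiv0$. The Schrödinger–Lichnerowicz formula then rules out nonzero parallel spinors. This proves (3), and also shows that $\alpha^2$ is real. ∎

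**Remark (the conventions are necessary).** Consider the flat tori $\mathbb R^n/\mathbb Z^n\subset\mathbb C^n/(\mathbb Z+i\mathbb Z)^n$ with trivial spin structures. Here $H=0$ and $\dim\ker D=2^n$. Counting *pairs* of parallel spinors for $\alpha=0$ would wrongly give $\dim\ker D\ge2^{n+1}$.

On the same torus, take a constant spinor $\psi\neq0$ in the top eigenspace of $K$. Then $(\psi,0)$ is a degenerate solution of (1) for every $\alpha$. For imaginary $\alpha\neq0$, admitting it would give $\lambda_1^2<0$.

For real $\alpha\ne0$, the degenerate situation is harmless. If $\psi$ and $\phi$ are parallel, then (1) and (4) give $K\psi=n\psi$ and $K\phi=-n\phi$. The sums $\psi+\phi$ therefore form an $N$-dimensional space of parallel spinors, and the bound follows from the case $\alpha=0$.

## 4. Two complements

Neither statement below is needed for the theorem. The first refines its real case, which is the case $t=0$, by locating eigenvalues of $D$ itself.

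**Proposition 1.** *Let $\alpha$ be real, and let $h\geq0$ be given by $h^2=\frac{n^2}{4\operatorname{Vol}(M)}\int_M|H|^2$. For every $t\in\mathbb R$, at least $N$ eigenvalues $\lambda$ of $D$ satisfy*
$$(\lambda-t)^2\le(\mu-t)^2+h^2 .$$
*In particular, at least $N$ eigenvalues lie in $[\mu-h,\mu+h]$.*

*Proof.* For $u\in V$ we have $(D-t)u=(\mu-t)u+Au$. Apply Step 3 to $D-t$. For the last assertion, take $t=\mu$. ∎

The second is Ginoux's supplement to his theorem [G3, Note 1]. It too needs no formula for $D^2$.

**Proposition 2.** *If $\alpha\neq0$, then $\lambda_{2N}^2\le\mu^2+\frac{n^2}{4}\|H\|_\infty^2$.*

*Proof.* The pair $(\psi,-\phi)$ solves (1) with constant $-\alpha$. By Steps 1 and 2, the sections $(\psi-\phi)|_M$ form an $N$-dimensional space $V'$ on which $D-A=-\mu$. Hence $V+V'$ has dimension $2N$, and $(D-A)^2=\mu^2$ on it. Since $D+A$ is the formal adjoint of $D-A$, every $u\in V+V'$ satisfies
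$$\|Du\|^2-\|Au\|^2=\operatorname{Re}\big((D-A)u,(D+A)u\big)=\mu^2\|u\|^2 .$$
Now apply the min–max principle. ∎

## References

[B] C. Bär, *Extrinsic bounds for eigenvalues of the Dirac operator*, Ann. Global Anal. Geom. 16 (1998), 573–596; arXiv:math/9805064.

[G1] N. Ginoux, *Reilly-type spinorial inequalities*, Math. Z. 241 (2002), 513–525.

[G2] N. Ginoux, *Une nouvelle estimation extrinsèque du spectre de l'opérateur de Dirac*, arXiv:math/0304441 (2003).

[G3] N. Ginoux, *Dirac operators on Lagrangian submanifolds*, arXiv:math/0405270 (2004).

[GH] N. Ginoux and G. Habib, *The spectrum of the twisted Dirac operator on Kähler submanifolds of the complex projective space*, arXiv:1101.4830 (2011).

[H] O. Hijazi, *Eigenvalues of the Dirac operator on compact Kähler manifolds*, Comm. Math. Phys. 160 (1994), 563–579.

[K] K.-D. Kirchberg, *Killing spinors on Kähler manifolds*, Ann. Global Anal. Geom. 11 (1993), 141–164.

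[LM] H. B. Lawson and M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.
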